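\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{stmt}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\lamV}{\lambda_V}
\newcommand{\I}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\DELTA}{\mathbf{\Delta}}
\newcommand{\OM}{\mathbf{\Omega}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\hole}{[\enspace]}
\newcommand{\beq}{=_{\beta_V}}
\newcommand{\below}{\sqsubseteq}
\newcommand{\howe}{\preccurlyeq}
\newcommand{\HV}{\mathcal{V}}
\newcommand{\HW}{\mathcal{W}}
\newcommand{\HT}{\mathcal{T}}
\newcommand{\Sp}{\mathsf{S}}

\title{Partial genericity put to the test}
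\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A genericity lemma says that an unsolvable subterm can be replaced without
changing the normal form of the whole term. The Partial Genericity Lemma of
Garc\'ia-P\'erez and Nogueira claims that, in the lambda-value calculus, any
term of equal or greater order is such a replacement. We show that the claim is
false as stated, and that the proof-theory built on it is inconsistent. We then
give a short proof of all its true instances: a term can replace an unsolvable
iff it converts to a value under every substitution and list of value operands
under which the unsolvable does. This yields the optimal bound on the order of
the replacement, and a consistent proof-theory. The proof is a direct use of
Howe's method and assumes only confluence. It needs no reduction strategy,
standardisation, labels, or types.
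\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

Under call-by-value an operand must become a value before a function can
discard it. In Plotkin's lambda-value calculus $\lamV$ \cite{Plo75} this
separates a diverging term $\OM$ from the abstraction $\lambda x.\OM$. Neither
delivers a normal form when used as a function, but only the second can be
thrown away. The Genericity Lemma of the classic calculus
\cite[Prop.~14.3.24]{Bar84}, by which any term may stand in for an unsolvable,
must therefore be restricted in $\lamV$.

Garc\'ia-P\'erez and Nogueira \cite{GN16} restrict it by means of the
\emph{order} of a term, the number of leading lambdas that conversion can
expose. Their main result, the Partial Genericity Lemma, says that an
unsolvable of order $n$ can be replaced by any term of order at least $n$. The
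argument introduces a complete reduction strategy, appeals to standardisation,
and traces the unsolvable through a labelled calculus that counts operands.
From the lemma, and from the confluence of a second notion of reduction, they
derive the consistency of a proof-theory $\HV$ that equates unsolvables of the
same order.

Our aim is a simpler proof, and we must say at once that the lemma has no proof
in its published form, because it is false. An application that is blocked by a
variable hides the lambdas in its operator, and a substitution can bring them
out. Order is then too small a count of the operands that a term can take. The
same phenomenon makes $\HV$ inconsistent.

What can be done is to prove every instance of the lemma that is true. We call
\emph{test} a substitution of values followed by an application to values, and
say that a term passes the test if the result converts to a value. We show that
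a term can replace an unsolvable exactly when it passes all the tests that the
unsolvable passes. The proof lifts this comparison to arbitrary contexts by
Howe's method \cite{How96}, and checks that the lifted relation survives a
reduction step. As the step is arbitrary there is no strategy to define, and as
the tests absorb the operands there is nothing to count.

In summary, we contribute counter-examples to the two main results of
\cite{GN16} (Section~\ref{sec:order}), an exact genericity theorem from which
the optimal form of the Partial Genericity Lemma follows
(Section~\ref{sec:tests}), its proof in three short lemmata
(Section~\ref{sec:proof}), and a consistent proof-theory to take the place of
$\HV$ (Section~\ref{sec:theory}). The reader needs only the notions recalled in
Section~\ref{sec:prelim}. No result of \cite{GN16} is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
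\section{Overview of \texorpdfstring{$\lamV$}{lambda-V}}
\label{sec:prelim}

Terms are given by $\Lambda ::= x \mid \lambda x.\Lambda \mid \Lambda\,\Lambda$
and may be open. We write $\equiv$ for identity up to renaming of bound
variables. A \emph{value} is a variable or an abstraction, and the letters $U$,
$V$, $W$ always stand for values. A context $\C\hole$ is a term with one hole,
and filling the hole may capture variables. We use the abbreviations
\[
  \I\equiv\lambda x.x,\quad \K\equiv\lambda xy.x,\quad
  \DELTA\equiv\lambda x.xx,\quad \OM\equiv\DELTA\DELTA,\quad
  \OM_n\equiv\lambda x_1\ldots x_n.\OM \quad(n<\omega).
\]

Reduction $\to$ contracts a redex $(\lambda x.B)V$ to $[V/x]B$ anywhere in a
term. Its reflexive and transitive closure is $\to^*$, and the conversion it
generates is $\beq$. A \emph{normal form} is a term without redexes. A term
\emph{has} a value, or a normal form, when it converts to one.

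A \emph{substitution} $\sigma=[U_1/x_1,\ldots,U_n/x_n]$ is simultaneous, avoids
capture, and inserts only values, which may be open. We write $M^\sigma$ for
its result on $M$. Substitutions send values to values, and so they compose.
Since
\begin{equation}\label{eq:subst}
  (\lambda x_1\ldots x_n.M)\,U_1\cdots U_n \beq M^\sigma,
\end{equation}
they also preserve conversion.

The one result that we import is confluence \cite[Sec.~4]{Plo75}: \emph{if
$M\beq N$ then $M$ and $N$ have a common reduct}. Hence a term reduces to its
normal form if it has one. As values reduce only to values, a term that has a
value also reduces to a value.

\begin{lem}\label{lem:strict}
If $P\,Q$ has a value then both $P$ and $Q$ have a value.
\end{lem}
\begin{proof}
A reduction from $P\,Q$ to a value must contract the outermost application. By
then $P$ and $Q$ have been reduced to values.
\end{proof}

Solvability and order are those of \cite[Defs.~6.1 and~6.2]{GN16}.

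\begin{defi}[Solvability and order]
A \emph{function context} has the form
$\F\hole\equiv(\lambda x_1\ldots x_n.\hole)N_1\cdots N_k$ with $n,k\geq0$ and
arbitrary terms $N_i$. A term $M$ is \emph{solvable} if some $\F[M]$ has a
normal form, and \emph{unsolvable} otherwise. The \emph{order} of $M$ is the
supremum, in $\mathbb{N}\cup\{\omega\}$, of the $k$ such that
$M\beq\lambda x_1\ldots x_k.B$ for some $B$.
\end{defi}

For example, $\OM_n$ reduces only to itself, so it has order $n$. In particular
$\OM$ has no value.

\begin{defi}[Replacement]
A term $X$ \emph{can replace} $M$ if $\C[M]\beq N$ implies $\C[X]\beq N$, for
all contexts $\C\hole$ and normal forms $N$. For $n\leq\omega$, the term $M$ is
\emph{$n$-generic} if every term of order at least $n$ can replace it.
\end{defi}

In these words the Partial Genericity Lemma reads as follows.

\begin{stmt}[Lemma~6.4 in \cite{GN16}]\label{stmt:pgl}
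Every unsolvable of order $n$ is $n$-generic.
\end{stmt}

An \emph{extension} of $\lamV$ is the least congruence on terms that contains
$\beq$ and a given set of equations. It is \emph{consistent} if it does not
equate all closed terms. The extension $\HV$ is given by the equations between
closed unsolvables of the same order. Its consistency is claimed in
\cite[Thm.~8.23]{GN16}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Order revisited}
\label{sec:order}

We first need a supply of unsolvables.

\begin{lem}\label{lem:spine}
All terms in $\Sp ::= E \mid \lambda x.\Sp \mid \Sp\,\Lambda$ are unsolvable,
where $E$ ranges over the closed terms that have no value.
\end{lem}
\begin{proof}
The set $\Sp$ is closed under function contexts. It is therefore enough to show
that it is closed under reduction and contains no normal form.

By induction on the grammar, $\Sp$ is closed under substitution. Closure under
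reduction is another such induction. A reduct of an $E$ is again closed and has
no value. The only other case that is not immediate is a redex
$(\lambda x.S)V$ with $\lambda x.S\in\Sp$. No abstraction is an $E$, so
$S\in\Sp$ and hence $[V/x]S\in\Sp$.

Finally, each member of $\Sp$ contains an $E$, which is a closed application. A
smallest closed application inside it has abstractions for operator and
operand, and is thus a redex.
\end{proof}

A closed term that has a value reduces to an abstraction. By the lemma, then,
the closed unsolvables of order $0$ are exactly the closed terms without a
value. Now consider
\[
  \G\equiv(\lambda y.\OM_1)(x\,\I)
  \qquad\text{and}\qquad
  \A\equiv\lambda x.\G .
\]

\begin{prop}\label{prop:false}
Statement~\ref{stmt:pgl} is false. The terms $\A$ and $\OM_1$ are closed
unsolvables of order $1$, but $\OM_1$ cannot replace $\A$.
\end{prop}
\begin{proof}
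Both terms are in $\Sp$. The only redex in $\A$ is $\OM$, because $x\,\I$ is
not a value. So $\A$ reduces only to itself and has order $1$. However,
\[
  \A\,\I\to(\lambda y.\OM_1)(\I\,\I)\to(\lambda y.\OM_1)\,\I\to\OM_1
  \qquad\text{whereas}\qquad \OM_1\,\I\to\OM .
\]
Take $\C\hole\equiv(\lambda z.\I)(\hole\,\I)$. Then
$\C[\A]\to^*(\lambda z.\I)\,\OM_1\to\I$. On the other hand
$\C[\OM_1]\to(\lambda z.\I)\,\OM$, which reduces only to itself and is not a
normal form.
\end{proof}

The faulty step in \cite{GN16} is Lemma~7.13, according to which substituting a
value in an unsolvable preserves its order. The unsolvable $\G$ has order $0$,
whereas $[\I/x]\G\beq\OM_1$ has order $1$. The damage extends to the
proof-theory.

\begin{lem}\label{lem:collapse}
Let $\HT$ be an extension that equates all closed unsolvables of order $0$. If
$\HT$ equates a closed term $D$ that has a value with a closed term $E$ that
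has none, then $\HT$ is inconsistent.
\end{lem}
\begin{proof}
For every closed $P$, the theory proves
$P=(\lambda z.P)D=(\lambda z.P)E=\OM$. The last equation holds because
$(\lambda z.P)E$ is closed and has no value (Lemma~\ref{lem:strict}).
\end{proof}

\begin{cor}\label{cor:inconsistent}
The theory $\HV$ is inconsistent.
\end{cor}
\begin{proof}
It has the axiom $\A=\OM_1$. Take $D\equiv\A\,\I$ and $E\equiv\OM_1\,\I$ in
Lemma~\ref{lem:collapse}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introducing tests and reach}
\label{sec:tests}

The context in Proposition~\ref{prop:false} passes an operand to the unsolvable
and waits for a value. It turns out that no context can learn more about an
unsolvable than experiments of this kind do.

\begin{defi}[Test]
A \emph{test} $t$ of \emph{length} $k\geq0$ consists of a substitution $\sigma$
and values $V_1,\ldots,V_k$. We write $t(M)\equiv M^\sigma\,V_1\cdots V_k$, and
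say that $M$ \emph{passes} $t$ if $t(M)$ has a value. The \emph{empty test} has
the empty substitution and length $0$.
\end{defi}

By (\ref{eq:subst}), for each test $t$ there is a function context $\F_t\hole$
such that $\F_t[M]\beq t(M)$ for all $M$. In particular, if $M$ is unsolvable
then no $t(M)$ has a normal form. This is all that the proof of the next
theorem uses about unsolvability.

\begin{thm}[Exact Genericity]\label{thm:exact}
Let $M$ be unsolvable and let $X$ be any term. Then $X$ can replace $M$ iff $X$
passes every test that $M$ passes.
\end{thm}

The proof is in Section~\ref{sec:proof}. Here we draw the consequences for
order.

\begin{defi}[Reach]
The \emph{reach} of $M$ is the least $n\leq\omega$ such that every test passed
by $M$ has length less than $n$.
\end{defi}

\begin{cor}[Partial Genericity Lemma, corrected]\label{cor:pgl}
Let $M$ be unsolvable and $n\leq\omega$. Then $M$ is $n$-generic iff its reach
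is at most $n$.
\end{cor}
\begin{proof}
Let $X$ have order at least $n$, and let $t$ have length $k<n$. Then
$X\beq\lambda x_1\ldots x_{k+1}.B$, so $t(X)$ converts to an abstraction. Thus
$X$ passes all tests of length less than $n$. If $M$ has reach at most $n$ then
Theorem~\ref{thm:exact} shows that $X$ can replace $M$.

Otherwise $n$ is finite and $M$ passes a test $t$ of length $k\geq n$. The term
$t(\OM_n)\beq\OM\,V_{n+1}\cdots V_k$ has no value by Lemma~\ref{lem:strict}.
Hence $\OM_n$, which has order $n$, cannot replace $M$.
\end{proof}

The first paragraph of this proof also shows that order never exceeds reach. So
the conclusion of Statement~\ref{stmt:pgl} holds for $M$ precisely when the two
agree. This is always so at order $\omega$. At finite orders it means the
following.

\begin{cor}\label{cor:true}
An unsolvable $M\beq\lambda x_1\ldots x_n.B$ is $n$-generic iff no substitution
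instance $B^\sigma$ has a value.
\end{cor}
\begin{proof}
Up to conversion, the terms $t(M)$ with $t$ of length at least $n$ are exactly
the terms $B^\sigma\,V_1\cdots V_j$ with $j\geq0$. By Lemma~\ref{lem:strict},
one of them has a value iff some $B^\sigma$ has. Apply
Corollary~\ref{cor:pgl}.
\end{proof}

For example, every $\OM_n$ is $n$-generic, and a closed unsolvable of order $0$
can be replaced by anything. In contrast, $\lambda x_1\ldots x_n.\G$ refutes
Statement~\ref{stmt:pgl} at each finite order $n$.

The term $\A$ has reach $2$. It passes a test of length $1$, as we saw. If it
passed a longer one then, by Lemma~\ref{lem:strict}, some $\A\,V_1V_2$ would
have a value, and so would $V_1\,\I$. But then
$\A\,V_1V_2\beq\OM_1V_2\beq\OM$, a contradiction. The gap between order and
reach is unbounded, since $\lambda x.(\lambda y.\OM_m)(x\,\I)$ has order $1$
and reach greater than $m$. Statement~\ref{stmt:pgl} therefore cannot be mended
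by a larger finite bound that depends on the order alone.

Theorem~\ref{thm:exact} also licenses replacements that lower the order. The
unsolvable $\OM_1$ passes only the tests of length $0$, and a variable passes
all of those. So a variable, which has order $0$, can replace $\OM_1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Towards the Exact Genericity Theorem}
\label{sec:proof}

The proof has two ingredients: a preorder that compares terms by tests, and its
closure under contexts.

\subsection{The test preorder and its closure}

\begin{defi}[Test preorder]\label{def:below}
We write $M\below X$ if, for every test $t$:
\begin{itemize}
\item[(a)] if $t(M)$ has a value then $t(X)$ has a value, and
\item[(b)] if $t(M)\beq N$ with $N$ a normal form then $t(X)\beq N$.
\end{itemize}
\end{defi}

Tests preserve conversion, and testing $M^\sigma$ or $M\,V$ is a way of testing
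$M$. Hence:
\begin{itemize}
\item[(T1)] The relation $\below$ is a preorder and contains $\beq$.
\item[(T2)] If $M\below X$ then $M^\sigma\below X^\sigma$ and
  $M\,V\below X\,V$.
\end{itemize}

\begin{defi}[Howe closure]\label{def:howe}
The relation $\howe$ is defined inductively by
\[
  \frac{x\below Q}{x\howe Q}
  \qquad\quad
  \frac{B\howe B'\quad\ \lambda x.B'\below Q}{\lambda x.B\howe Q}
  \qquad\quad
  \frac{P_1\howe Q_1\quad\ P_2\howe Q_2\quad\ Q_1\,Q_2\below Q}
       {P_1\,P_2\howe Q}
\]
\end{defi}

The shape of the left-hand term determines the rule. By (T2) both relations are
invariant under renaming, so the bound variable in the second rule may be taken
fresh. Reflexivity and transitivity of $\below$ give, respectively:
\begin{itemize}
\item[(H1)] The relation $\howe$ is reflexive, and $P\howe Q$ implies
  $\C[P]\howe\C[Q]$.
\item[(H2)] If $P\howe Q\below R$ then $P\howe R$.
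\end{itemize}
In particular, $\howe$ contains $\below$.

\subsection{Substitution, results, and reduction}

\begin{lem}\label{lem:subst}
If $P\howe Q$ and $V\howe W$ then $[V/x]P\howe[W/x]Q$.
\end{lem}
\begin{proof}
By induction on $P$. If $P\equiv x$ then $x\below Q$. So
$V\howe W\below[W/x]Q$ by (T2), and (H2) concludes. In every other case, apply
the induction hypothesis to the $\howe$ premisses, apply (T2) with $[W/x]$ to
the $\below$ premiss, and use the same rule again.
\end{proof}

\begin{lem}\label{lem:results}\leavevmode
\begin{enumerate}
\item If $V\howe Q$ then $Q\beq W$ for some value $W$ such that $V\howe W$.
\item If $N\howe Q$ and $N$ is a normal form then $Q\beq N$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The rule for $V\howe Q$ has a premiss $V'\below Q$ with $V'$ a value.
Clause (a) for the empty test gives $Q\beq W$ for some $W$. Then $V\howe W$ by
(T1) and (H2).

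(2) By induction on $N$. The rule for $N\howe Q$ has a premiss $N'\below Q$,
where $N'$ is $N$ with each immediate subterm $P$ changed to some $P'$ such
that $P\howe P'$. These subterms are normal forms, so $N'\beq N$ by the
induction hypothesis. Clause (b) for the empty test gives $Q\beq N$.
\end{proof}

\begin{lem}\label{lem:step}
If $P\howe Q$ and $P\to P'$ then $P'\howe Q$.
\end{lem}
\begin{proof}
By induction on $P$. If the step takes place in an immediate subterm, apply the
induction hypothesis to the premiss for that subterm and use the same rule
again. Otherwise $P\equiv(\lambda x.B)V$ and $P'\equiv[V/x]B$. The rules for
application and abstraction provide
\[
  B\howe B',\qquad \lambda x.B'\below Q_1,\qquad
  V\howe Q_2,\qquad Q_1\,Q_2\below Q .
\]
By Lemma~\ref{lem:results}(1) there is a value $W\beq Q_2$ with $V\howe W$.
Lemma~\ref{lem:subst} and (T2) now give
\[
  [V/x]B\;\howe\;[W/x]B'\;\beq\;(\lambda x.B')W\;\below\;Q_1\,W
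  \;\beq\;Q_1\,Q_2\;\below\;Q .
\]
Hence $P'\howe Q$ by (T1) and (H2).
\end{proof}

\subsection{The proof and an illustration}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $X$ passes every test that $M$ passes. This is clause (a) of
Definition~\ref{def:below}, and clause (b) is vacuous because $M$ is
unsolvable. So $M\below X$, and therefore $\C[M]\howe\C[X]$ for every context.
If $\C[M]$ has the normal form $N$ then $\C[M]\to^*N$. Lemma~\ref{lem:step}
gives $N\howe\C[X]$, and Lemma~\ref{lem:results}(2) gives $\C[X]\beq N$.

Conversely, given a test $t$, let
$\C\hole\equiv(\lambda z.\I)(\F_t\hole)$. For every term $P$ we have
$\C[P]\beq\I$ iff $P$ passes $t$, where `only if' is Lemma~\ref{lem:strict}. So
if $X$ can replace $M$ and $M$ passes $t$, then $X$ passes $t$.
\end{proof}

Let us follow the proof on the context of Proposition~\ref{prop:false}, this
time replacing $\A$ by $\OM_2$. As $\A$ has reach $2$, we have
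$\A\below\OM_2$. Every term in the sequence
\[
  (\lambda z.\I)(\A\,\I)\;\to^*\;(\lambda z.\I)\,\OM_1\;\to\;\I
\]
is $\howe$-related to the same term $(\lambda z.\I)(\OM_2\,\I)$. In the last
step the left-hand side discards the value $\OM_1\howe\OM_2\,\I$.
Lemma~\ref{lem:results}(1) finds a value for $\OM_2\,\I$, so that the
right-hand side can discard its operand too.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The consistent \texorpdfstring{$\lamV$}{lambda-V}-theory
  \texorpdfstring{$\HW$}{W}}
\label{sec:theory}

We now repair $\HV$, and show that the repair equates as many closed
unsolvables as possible.

\begin{defi}[Theory $\HW$]
Let $\HW_0$ be the set of equations $M=X$ between closed unsolvables that pass
the same tests. The theory $\HW$ is the extension of $\lamV$ given by $\HW_0$.
\end{defi}

A term whose order and reach are both $n$ passes exactly the tests of length
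less than $n$. So $\HW$ keeps the axioms of $\HV$ between such terms. These
include all the axioms at orders $0$ and~$\omega$.

\begin{thm}\label{thm:consistent}
The theory $\HW$ is consistent.
\end{thm}
\begin{proof}
Relate two terms when each can replace the other. This relation is a
congruence, because contexts compose. It contains $\beq$, and it contains
$\HW_0$ by Theorem~\ref{thm:exact}. Hence it contains $\HW$. It does not relate
the distinct normal forms $\I$ and $\K$, as the empty context shows.
\end{proof}

\begin{thm}\label{thm:maximal}
Let $\HT$ be a consistent extension that equates all closed unsolvables of
order $0$. Any two closed terms equated by $\HT$ pass the same tests. In
particular, every equation of $\HT$ between closed unsolvables is in $\HW_0$.
\end{thm}
\begin{proof}
Suppose that $\HT$ equates closed terms $M$ and $X$, and that $M$ passes $t$
but $X$ does not. Let $\theta$ substitute $\OM_1$ for every free variable of
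the operands of $t$. The closed terms $D\equiv t(M)^\theta$ and
$E\equiv t(X)^\theta$ are $M$ and $X$ applied to the same operands, so $\HT$
equates them. The term $D$ has a value because $t(M)$ has. By
Lemma~\ref{lem:collapse} it remains to show that $E$ has none.

For each variable $y$ we have $\OM_1\below y$, since $\OM_1$ is unsolvable and
passes only tests of length $0$, which $y$ also passes. Start from
$t(X)\howe t(X)$ and apply Lemma~\ref{lem:subst} with $\OM_1\howe y$, once for
each free variable $y$. This gives $E\howe t(X)$. If $E$ reduced to a value
then $t(X)$ would have a value, by Lemmata~\ref{lem:step}
and~\ref{lem:results}(1).
\end{proof}

It follows that equating unsolvables of the same \emph{reach} would also be
inconsistent. The terms $\A$ and $\OM_2$ both have reach $2$, but
$\OM_2\,\OM_1$ has a value and $\A\,\OM_1\beq(\lambda y.\OM_1)\,\OM$ has none.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
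\section{Related work}
\label{sec:related}

The notion of solvability used here, and the idea that genericity in $\lamV$
should be graded by order, are due to \cite{GN16}. We know of no other proof of
Statement~\ref{stmt:pgl}, and of no earlier report that it fails. That blocked
applications hide behaviour is well known. Our $\A$ is a variation on the term
$\lambda x.(\lambda y.\DELTA)(x\,\I)\DELTA$ of Paolini and Ronchi Della Rocca
\cite{PR99}, and the condition in Corollary~\ref{cor:true} says that $B$ is not
`potentially valuable' in their sense, or is `inscrutable' in the terminology
of \cite{AG22}. The latter paper reports from \cite{GN16} that unsolvables of
order $0$ can be consistently equated. Theorem~\ref{thm:consistent} confirms
this for closed terms. It fails for open terms, because $\G=\OM$ entails
$\A=\OM_1$.

The technique of Section~\ref{sec:proof} is not ours. The closure $\howe$ and
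the pattern of Lemmata~\ref{lem:subst} and~\ref{lem:step} come from Howe's
congruence proof \cite{How96,Pit11} for applicative similarity \cite{Abr90}.
Reducing arbitrary contexts to tests is the idea of Milner's context lemma
\cite{Mil77}, which has call-by-value versions in \cite{MT91,KM14}. Those
versions observe the termination of weak evaluation. Our adaptation is to admit
open tests and full reduction, and to add clause (b), which carries the normal
form across and costs nothing for an unsolvable.

The closest work in method is that of Accattoli and Lancelot \cite{AL24}, who
give proofs of call-by-value genericity based on applicative bisimilarity.
Their statement is `light': it preserves termination, not the full normal form.
The closest in statement is that of Arrial, Guerrieri and Kesner \cite{AGK24},
who prove genericity with full normal forms for inscrutable terms by means of
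stratified reduction. They also preserve the number of steps, which we do not.
They work in a calculus with explicit substitutions whose normal forms differ
from those of $\lamV$. For instance, $(\lambda y.\DELTA)(x\,\I)\DELTA$ is
inscrutable and yet is a normal form of $\lamV$. Neither statement covers
unsolvables of positive order. Both papers prove maximality results for
call-by-value proof-theories, and Theorem~\ref{thm:maximal} follows the same
classic pattern \cite[Sec.~16.2]{Bar84}.

For the classic calculus, short proofs of genericity are given by Takahashi
\cite{Tak94} and Kuper \cite{Kup95}, and an axiomatic treatment by Kennaway,
van Oostrom and de Vries \cite{KOV99}. Closure under substitution is among the
axioms of the latter. It is the property that the unsolvables of a given order
lack in $\lamV$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and future work}
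\label{sec:conclusions}

The intuition behind partial genericity is sound: a context that delivers a
normal form can only feed values to an unsolvable and then discard it. But the
order of the unsolvable does not bound how far this can go. Its reach does, and
the set of tests that it passes determines exactly which terms can replace it.
Once the statement is phrased with tests, its proof comes down to the single
redex case of Lemma~\ref{lem:step}.

By Corollary~\ref{cor:inconsistent}, the models of $\HV$ conjectured in
\cite{GN16} could only be trivial. The question that they were meant to answer
can be asked of $\HW$ instead, namely, whether it has a natural model that
records the sequentiality of blocked terms. We leave this open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{AGK24}

\bibitem[Abr90]{Abr90}
S.~Abramsky. The lazy lambda calculus. In \emph{Research Topics in Functional
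Programming}, pages 65--116. Addison-Wesley, 1990.

\bibitem[AG22]{AG22}
B.~Accattoli and G.~Guerrieri. The theory of call-by-value solvability.
\emph{Proc. ACM Program. Lang.}, 6(ICFP), 2022. Long version:
arXiv:2207.08697.

\bibitem[AGK24]{AGK24}
V.~Arrial, G.~Guerrieri, and D.~Kesner. Genericity through stratification. In
\emph{LICS 2024}, pages 5:1--5:15. ACM, 2024. arXiv:2401.12212.

\bibitem[AL24]{AL24}
B.~Accattoli and A.~Lancelot. Light genericity. In \emph{FoSSaCS 2024}, LNCS
14575, pages 24--46. Springer, 2024.

\bibitem[Bar84]{Bar84}
H.~P. Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}.
North-Holland, revised edition, 1984.

\bibitem[GN16]{GN16}
\'A.~Garc\'ia-P\'erez and P.~Nogueira. No solvable lambda-value term left
behind. \emph{Logical Methods in Computer Science}, 12(2:12):1--43, 2016.
arXiv:1604.08383.

\bibitem[How96]{How96}
D.~J. Howe. Proving congruence of bisimulation in functional programming
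languages. \emph{Information and Computation}, 124(2):103--112, 1996.

\bibitem[KM14]{KM14}
R.~Kavanagh and J.-M. Madiot. On coupled logical bisimulation for the
$\lambda$-calculus. arXiv:1410.2833, 2014.

\bibitem[KOV99]{KOV99}
R.~Kennaway, V.~van Oostrom, and F.-J. de~Vries. Meaningless terms in
rewriting. \emph{Journal of Functional and Logic Programming}, 1999(1), 1999.

\bibitem[Kup95]{Kup95}
J.~Kuper. Proving the genericity lemma by leftmost reduction is simple. In
\emph{RTA 1995}, LNCS 914. Springer, 1995.

\bibitem[Mil77]{Mil77}
R.~Milner. Fully abstract models of typed $\lambda$-calculi.
\emph{Theoretical Computer Science}, 4(1):1--22, 1977.

\bibitem[MT91]{MT91}
I.~Mason and C.~Talcott. Equivalence in functional languages with effects.
\emph{Journal of Functional Programming}, 1(3):287--327, 1991.

\bibitem[Pit11]{Pit11}
A.~M. Pitts. Howe's method for higher-order languages. In \emph{Advanced Topics
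in Bisimulation and Coinduction}, pages 197--232. Cambridge University Press,
2011.

\bibitem[Plo75]{Plo75}
G.~D. Plotkin. Call-by-name, call-by-value and the $\lambda$-calculus.
\emph{Theoretical Computer Science}, 1(2):125--159, 1975.

\bibitem[PR99]{PR99}
L.~Paolini and S.~Ronchi Della Rocca. Call-by-value solvability.
\emph{Theoretical Informatics and Applications}, 33:507--534, 1999.

\bibitem[Tak94]{Tak94}
M.~Takahashi. A simple proof of the genericity lemma. In \emph{Logic, Language
and Computation}, LNCS 792. Springer, 1994.

\end{thebibliography}

\end{document}
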